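\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}
\title[The square root of the inverse different]{On the Isometry Class of the Square Root of the Inverse Different}
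\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N/\Q$ be a tame Galois extension whose group $G$ has odd order. The square root $\cA_N$ of its inverse different is a positive definite unimodular lattice for the trace form. Erez and Taylor proved that $\cA_N$ is stably isometric to $\Z[G]$, and Erez asked whether the two are isometric. We answer this question for every group: the isometry holds for all tame $G$-extensions if and only if $G$ is abelian. For each non-abelian $G$ there are infinitely many $N$ such that $\cA_N$ contains no vector of norm one.

Suppose now that $G$ is nilpotent of class two, or is the product of an abelian normal subgroup and an abelian subgroup. We then prove the converse of the Erez--Taylor theorem: every $G$-lattice stably isometric to $\Z[G]$ is isometric to $\cA_N$ for infinitely many $N$. The unitary group of $\Q[G]$ is compact at infinity. In place of strong approximation at that place we use a density theorem for products of cocharacters, which we deduce from the theory of unipotent flows.
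\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $G$ is a non-trivial finite group of odd order. A \emph{$G$-extension} is a Galois extension $N/\Q$ together with an identification of its Galois group with $G$. Such a field is totally real. By Hilbert's formula its inverse different is the square of a fractional ideal $\cA_N$, and this ideal is its own dual for the form $\Tr_{N/\Q}(xy)$. If $N/\Q$ is tame, then $\cA_N$ is locally free over $\Z[G]$ (see \cite{E1}).

A \emph{$G$-lattice} is a locally free $\Z[G]$-module of rank one with a $G$-invariant unimodular symmetric bilinear form. Isometries of $G$-lattices are required to commute with $G$. We give $\Z[G]$ the form for which the elements of $G$ are orthonormal, and we call a $G$-lattice \emph{standard} if it is isometric to $\Z[G]$. Thus $\cA_N$ is standard precisely when it has a self-dual normal basis over $\Z$. We call a $G$-lattice $\Lambda$ \emph{stably standard} if
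\[
\Lambda\perp P\simeq \Z[G]\perp P
\]
for some finitely generated locally free $\Z[G]$-module $P$ with a non-degenerate $G$-invariant symmetric $\Q$-valued form. This says that $\Lambda$ and $\Z[G]$ have the same class in the Grothendieck group of such forms. The \emph{norm} of a vector is its scalar product with itself.

\subsection{Results}
We first recall what is known. Over $\Q$ there is nothing to classify, since $N$ has a self-dual normal basis by the theorem of Bayer-Fluckiger and Lenstra \cite{BL}. As a module, $\cA_N$ is free over $\Z[G]$ in the tame case \cite{E1}. For the module together with its form there are the following two results.

\begin{thm}[Erez--Morales \cite{EM}]\label{EM}
If $G$ is abelian and $N$ is a tame $G$-extension, then $\cA_N$ is standard.
\end{thm}

\begin{thm}[Erez--Taylor \cite{ET}]\label{ET}
If $N$ is a tame $G$-extension, then $\cA_N$ is stably standard.
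\end{thm}

Because the lattices are definite, the word ``stably'' cannot be removed by a cancellation argument. Erez \cite{E2} raised the question of whether $\cA_N$ is in fact standard. Vinatier \cite{V} showed, by numerical computation in particular non-abelian fields, that this can fail. Two problems remain: to find the groups for which the answer is positive, and to find the lattices which occur when it is not. The theory of realisable classes (\cite{Mc}, \cite{Mo}, \cite{Ts}) does not reach these problems, since its invariants lie in class groups and so only see the stable class.

Our first theorem solves the first problem.

\begin{thm}\label{main1}
For a group $G$ of odd order the following are equivalent:
\begin{enumerate}
\item $G$ is abelian;
\item $\cA_N$ is standard for every tame $G$-extension $N$;
\item $\cA_N$ contains a vector of norm one for every tame $G$-extension $N$.
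\end{enumerate}
If $G$ is not abelian, then there are infinitely many tame $G$-extensions $N$ such that $\Tr_{N/\Q}(x^2)\geq 2$ for all non-zero $x\in\cA_N$.
\end{thm}

We say that $G$ is of \emph{type} I if $G=AH$ with $A$ an abelian normal subgroup and $H$ an abelian subgroup. We say that $G$ is of \emph{type} II if it is nilpotent of class at most two. Type I includes all split metabelian groups and all metacyclic groups, and hence all groups of squarefree order. For both types we solve the second problem. The adelic group $SU(\A)$ and the lattices $\Lambda(u)$ in the statement are defined in Section \ref{ss:unitary}.

\begin{thm}\label{main2}
Let $G$ be of odd order and of type {\rm I} or {\rm II}. For a $G$-lattice $\Lambda$ the following are equivalent:
\begin{enumerate}
\item $\Lambda\simeq\cA_N$ for some tame $G$-extension $N$;
\item $\Lambda$ is stably standard;
\item $\Lambda\simeq\Lambda(u)$ for some $u\in SU(\A)$.
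\end{enumerate}
When these conditions hold there are infinitely many such $N$, and any given finite set of primes can be made to split completely in $N$.
\end{thm}

For these groups, therefore, Theorem \ref{ET} is the only restriction on the lattice $\cA_N$, and no finite set of splitting conditions forces it to be standard. For a general group we can prescribe the lattice of a subfield.

\begin{thm}\label{main3}
Let $G$ be any group of odd order, let $\overline G=G/J$ be a non-trivial quotient of type {\rm I} or {\rm II}, and let $\Lambda$ be a stably standard $\overline G$-lattice. Then there are infinitely many tame $G$-extensions $N$ with $\cA_{N^J}\simeq\Lambda$.
\end{thm}

\begin{rem}
We do not know whether Theorem \ref{main2} holds for all groups of odd order. Theorems \ref{main1} and \ref{main3} carry no hypothesis on $G$ beyond its order being odd.
\end{rem}

\subsection{Methods}
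Lattices in the genus of $\Z[G]$ correspond to adelic double cosets in the unitary group of $\Q[G]$, and the resolvent of a self-dual generator is a point of this group. Cassou-Nogu\`es and Taylor \cite{CNT} use this description for torsors over number fields which are not totally real. There Kneser's strong approximation theorem recovers the double coset from its determinant. We use the same description, and their statement on unitary determinants, in Section 2. Over $\Q$, however, the determinant does not determine the double coset, and we have to reach each double coset by constructing a field.

We do this by multiplying resolvents by values of cocharacters $\lambda_g$ attached to elements $g\in G$. These cocharacters are a form of McCulloh's Stickelberger map \cite{Mc}, centred at zero as in \cite{Mo} and \cite{Ts}. To keep the decomposition groups cyclic we introduce new ramified primes in pairs, a device due to Neukirch \cite{N}.

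The construction yields only products of cocharacter values of bounded length, taken in a fixed order. We show that such products are nevertheless dense in the adelic quotient of the special unitary group, provided that we use enough primes (Theorem \ref{dense}). This rests on the work of Ratner \cite{R}, Margulis--Tomanov \cite{MT} and Mozes--Shah \cite{MS}, in the arithmetic forms given by Tomanov \cite{To} and Gorodnik--Oh \cite{GO}. Unipotent flows were applied to definite class sets by Vatsal \cite{Va} and by Ellenberg and Venkatesh \cite{EV}. Our way of obtaining a unipotent orbit, by expanding a curve, is familiar from the work of Shah \cite{Sh}.

\subsection{Structure of paper}
Section 2 describes the stably standard lattices, exhibits one with no vector of norm one, and introduces resolvents and cocharacters. Section 3 contains the construction of fields. In Section 4 we prove that the cocharacters at our disposal generate the special unitary group, and in Section 5 we prove the density theorem. These three sections are independent of one another, and we combine them in Section 6.

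\section{Basic notions and preliminary results}

\subsection{The unitary group}\label{ss:unitary}
Let $x\mapsto\bar x$ be the linear involution of the group ring which inverts the elements of $G$. The standard form $(x,y)$ is the coefficient of $1$ in $x\bar y$. For a commutative ring $R$ put
\[
U(R)=\{x\in R[G]\mid x\bar x=1\}.
\]
No non-trivial irreducible character of $G$ is real. If $\chi$ runs over one member of each conjugate pair of non-trivial irreducible characters, with representation spaces $V_\chi$, then
\[
U_\C=\{\pm1\}\times\prod_\chi GL(V_\chi).
\]
We let $SU$ be the $\Q$-subgroup of $U$ with $SU_\C=\prod_\chi SL(V_\chi)$. It is semisimple and simply connected, and $SU(\R)$ is compact.

Let $\A$ be the ring of finite ad\`eles of $\Q$ and put $K=\prod_pU(\Z_p)$. For $u\in U(\A)$ let $\Lambda(u)\subset\Q[G]$ be the $G$-lattice with
\[
\Lambda(u)_p=\Z_p[G]\,u_p^{-1}\quad\text{for all }p.
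\]
Its isometry class depends only on the double coset $U(\Q)uK$.

If $f$ is an automorphism of a free module of finite rank over $\Q[G]$ or $\Q_p[G]$, then $\Det f$ denotes, as usual, the function on irreducible characters given by its determinants in the corresponding representations. If $f$ preserves a non-degenerate $G$-invariant symmetric form, then $d=\Det f$ satisfies $d(\chi)d(\bar\chi)=1$ for all $\chi$. We mark the subgroup defined by this relation with a minus sign. The following result goes back to Fr\"ohlich \cite{F} and Taylor \cite{T}; see \cite[Theorem 2.20]{CNT}.

\begin{thm}\label{det}
For $R=\Q$ and for $R=\Z_p$ we have $\Det\,U(R)=\Det(R[G]^\times)_-$.
\end{thm}

\subsection{Stably standard lattices}

\begin{prop}\label{stable}
Every stably standard $G$-lattice $\Lambda$ is isometric to $\Lambda(u)$ for some $u\in SU(\A)$.
\end{prop}

\begin{proof}
By Witt cancellation over $\Q[G]$ we may assume that $\Lambda\subset\Q[G]$. Write $\Lambda_p=\Z_p[G]x_p$, with $x_p=1$ for almost all $p$. As $\Lambda$ is unimodular, $s=x_p\bar x_p$ is a symmetric unit of $\Z_p[G]$. Its augmentation is a square.

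We claim that $s=v\bar v$ for some unit $v$ of $\Z_p[G]$. A group of odd order has no non-trivial self-dual absolutely simple module, in any characteristic. So $\Z_p[G]$ modulo its radical is $\F_p\times B$, where the involution is of the second kind on each factor of $B$. Over finite fields such hermitian forms are classified by their rank, and the claim therefore holds modulo the radical. A solution lifts by successive approximation in any factor of $\Z_p[G]$ which has a central element $c$ with $c+\bar c=1$. For $p$ odd we take $c=1/2$. For $p=2$ we have $\Z_2[G]=\Z_2\times B'$. Such a $c$ exists in $B'$, whose centre is unramified, and in the factor $\Z_2$ we know that $s$ is a square. This proves the claim. Replacing $x_p$ by $v^{-1}x_p$, we find that $\Lambda=\Lambda(u)$ with $u\in U(\A)$.

An isometry $\Lambda\perp P\to\Z[G]\perp P$ extends to an isometry $\gamma$ of $\Q[G]\perp P_\Q$ onto itself. The map $k_p(x,y)=\gamma(xu_p^{-1},y)$ is an isometry of the free $\Z_p[G]$-module $\Z_p[G]\perp P_p$ onto itself. Over a semilocal ring every determinant of an invertible matrix is the determinant of a unit. Theorem \ref{det} therefore gives $\gamma'\in U(\Q)$ and $k'_p\in U(\Z_p)$ with the same determinants as $\gamma$ and $k_p$. Then $\gamma'^{-1}uk'$ has determinant $1$, and so lies in $SU(\A)$.
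\end{proof}

\subsection{A lattice without vectors of norm one}

\begin{prop}\label{nonorm}
If $G$ is not abelian, then there is $u\in SU(\A)$ such that $\Lambda(u)$ has no vector of norm one.
\end{prop}

\begin{proof}
The ring $\Z_2[G]$ is a product of matrix rings $M_d(W)$ over unramified extensions $W$ of $\Z_2$. Choose a factor with $d>1$, so that $d\ge3$, and put $f=[W:\Z_2]$. We define an idempotent $e$ with $e\bar e=\bar ee=0$.

If the involution moves this factor, take $e=e_{11}+\overline{e_{22}}$, where the $e_{ii}$ are diagonal matrix units. Then $\Z_2[G]e$ has rank $2df$, and $2d^2f<|G|$. If the involution preserves the factor, it is adjoint to a unimodular hermitian form of rank $d$ relative to an unramified quadratic extension. This form splits off a hyperbolic plane, and we let $e$ and $\bar e$ be the projections onto its two isotropic lines. Then $\Z_2[G]e$ has rank $df$, and $d^2f<|G|$. In both cases $C=\F_2[G]e$ is a self-orthogonal binary code with $\dim C<|G|/3$.

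Put $u_2=2e+\frac12\bar e+(1-e-\bar e)$, and $u_p=1$ for $p\neq2$. Then $u\in SU(\A)$. The lattice $2\Lambda(u)$ lies in $\Z[G]$ and its image modulo $2$ is $C$. Since $u_2\notin\Z_2[G]$, no element $\pm g$ with $g\in G$ lies in $\Lambda(u)$. So if $x\in\Lambda(u)$ has norm one, then $2x$ has exactly four non-zero coefficients, each equal to $\pm1$, and $C$ contains a word of weight four.

The subcode $C_4$ spanned by the words of weight four is then non-zero and stable under $G$. A self-orthogonal code spanned by words of weight four is a direct sum of codes $d_{2k}$, $e_7$ and $e_8$ (see \cite{PS}). Here $G$ permutes the supports of the summands transitively, so their common length divides $|G|$ and is odd. Every summand is therefore $e_7$, which has length $7$ and dimension $3$. Thus $\dim C_4=3|G|/7>\dim C$, a contradiction.
\end{proof}

\subsection{Resolvents}
Put $\Omega=\mathrm{Gal}(\Qb/\Q)$. For each prime $p$ fix an embedding $\iota_p:\Qb\to\Qb_p$, with decomposition group $\Omega_p$. Valuations above $p$ are normalised by $v(p)=1$.

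Let $N/\Q$ be a tame Galois extension of odd degree. At a prime of ramification index $e$, the ideal $\cA_N$ has exponent $-(e-1)/2$. Hence
\begin{equation}\label{val}
\cA_N=\{x\in N\mid v(x)>-1/2\text{ for all finite places }v\}.
\end{equation}

\begin{definition}
A \emph{resolvent} is an element $r\in U(\Qb)$ such that $\rho(\sigma)=r^{-1}\sigma(r)$ lies in $G$ for all $\sigma\in\Omega$. The map $\rho:\Omega\to G$ is then a continuous homomorphism. We say that $r$ is \emph{good at $p$} if all its coefficients have valuation $>-1/2$ at a place of $\Qb$ above $p$.
\end{definition}

The choice of the place is immaterial, because $\Omega$ permutes the coefficients of $r$. Note also that $\iota_p(r)\in U(\Q_p)$ whenever $\rho(\Omega_p)=1$.

\begin{lem}\label{class}
Let $S$ be a finite set of primes containing those which divide $|G|$. Let $r$ be a resolvent which is good outside $S$. Suppose that $\rho$ is surjective and that $\rho(\Omega_p)=1$ for $p\in S$. Then the $G$-extension $N$ defined by $\rho$ is tame, and $\cA_N\simeq\Lambda(u)$, where $u_p=\iota_p(r)$ for $p\in S$ and $u_p=1$ otherwise.
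\end{lem}

\begin{proof}
Tameness is clear. Let $x$ be the coefficient of $1$ in $r$. Then $x\in N$ and $r=\sum_gg(x)g^{-1}$. Since $r\bar r=\sum_g\Tr(x\,g(x))g$, the map $\alpha\mapsto\alpha x$ is an isometry $\Q[G]\to N$. The conjugates of $\alpha x$ are the coefficients of $\alpha r$.

For $p\in S$, which splits completely, the preimage of $\cA_{N,p}$ is therefore $\Z_p[G]\iota_p(r)^{-1}$. For $p\notin S$ it contains $\Z_p[G]$ by (\ref{val}). It is then equal to $\Z_p[G]$, as both lattices are unimodular.
\end{proof}

\subsection{Cocharacters}
From now on $n$ is a fixed odd multiple of $|G|$ and $\zeta\in\Qb$ is a primitive $n$-th root of unity. Let $\kappa:\Omega\to(\Z/n)^\times$ be the cyclotomic character. For $g\in G$ and $|j|<n/2$ put
\[
e_j(g)=\frac1n\sum_{i=0}^{n-1}\zeta^{-ij}g^i,\qquad
\lambda_g(z)=\sum_{|j|<n/2}z^je_j(g).
\]
The $e_j(g)$ are orthogonal idempotents with sum $1$, and $\overline{e_j(g)}=e_{-j}(g)$. Thus $\lambda_g$ is a cocharacter of $U$ over $\Z[\zeta,1/n]$. For $h\in G$ and $\sigma\in\Omega$ we have
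\begin{equation}\label{lam}
\lambda_g(\zeta)=g,\qquad h\lambda_g(z)h^{-1}=\lambda_{hgh^{-1}}(z),\qquad
\sigma(\lambda_g(z))=\lambda_{g^{1/\kappa(\sigma)}}(\sigma z).
\end{equation}
For a prime $q\equiv1\bmod n$ we use $\iota_q$ to view $\lambda_g$ as defined over $\Q_q$.

Let $Z$ be the centre of the identity component of $U$. It is a torus, central in $U$. Since every degree $\chi(1)$ divides $n$, there is a unique factorisation
\begin{equation}\label{fact}
\lambda_g^n=\nu_g\,\mu_g,
\end{equation}
where $\nu_g$ is a cocharacter of $Z$ and $\mu_g$ is a cocharacter of $SU$. By uniqueness both are defined over $\Q(\zeta)$.

\section{Twisting of resolvents}

\subsection{The choice of Kummer generators}

\begin{lem}\label{kummer}
Let $F/\Q$ be a finite Galois extension with group $\Gamma$, containing $\zeta$. Let $S'$ be a finite set of primes containing those which divide $n$ or ramify in $F$, and let $d\in\prod_{w\mid S'}F_w^\times$. Then there are elements $b\in F^\times$, arbitrarily close to $d^{2n}$, with the following properties:
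\begin{enumerate}
\item away from $S'$ the divisor of $b$ is $\p+\p'$, where $\p$ and $\p'$ lie over distinct rational primes which split completely in $F$;
\item for every $\tau\neq1$ in $\Gamma$, the element $\tau b$ is an $n$-th power in $F_\p$ and in $F_{\p'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every ray class of $F$ contains infinitely many primes of degree one. We can therefore construct successively elements $b_1,b_2,\dots$ of $F^\times$ as follows. Each $b_j$ is close to $d^n$, and in particular is an $n$-th power at all places above $S'$. Away from $S'$ its divisor is a single prime $\p_j$, lying over a completely split rational prime. Finally, for $i<j$ and $\tau\ne1$,
\[
b_j\equiv1\bmod\p_i,\qquad b_j\equiv b_i^{-1}\bmod\tau\p_i.
\]
The $\p_j$ then lie over distinct rational primes. By the pigeonhole principle there are $i<j$ whose $n$-th power residue symbols satisfy
\[
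\leg{\tau b_i}{\p_i}=\leg{\tau b_j}{\p_j}\quad\text{for all }\tau\neq1.
\]
Put $b=b_ib_j$. For $\tau\neq1$ we have $\tau b\equiv1\bmod\p_i$ by construction. The field $F$ is totally imaginary and our elements are $n$-th powers above $S'$, so the reciprocity law holds for them with no supplementary factor. It gives
\[
\leg{\tau b_i}{\p_j}=\leg{b_j}{\tau\p_i}=\leg{b_i}{\tau\p_i}^{-1}=\leg{\tau b_i}{\p_i}^{-1}=\leg{\tau b_j}{\p_j}^{-1}.
\]
Hence $\tau b$ is an $n$-th power at $\p_j$ as well.
\end{proof}

\subsection{Admissible resolvents}
Let $S$ be a finite set of primes containing those which divide $n$.

\begin{definition}
A resolvent $r$, with homomorphism $\rho$, is \emph{$S$-admissible} if:
\begin{enumerate}
\item $\rho(\Omega_p)=1$ for all $p\in S$;
\item $r$ is good at all $p\notin S$;
\item whenever $\rho$ is ramified at $p$, we have $p\equiv1\bmod n$ and $\rho(\Omega_p)$ is cyclic.
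\end{enumerate}
\end{definition}

For example, $r=1$ is $S$-admissible. Let $A$ be an abelian subgroup of $G$. For $p\equiv1\bmod n$, let $T_p(A)$ be the subgroup of $U(\Q_p)$ generated by the $\lambda_a(c^2)$ with $a\in A$ and $c\in\Q_p^\times$. For other $p$ put $T_p(A)=1$. By (\ref{lam}), the normaliser of $A$ in $G$ normalises $T_p(A)$.

\begin{prop}\label{twist}
Let $r$ be $S$-admissible, and let $A$ be an abelian subgroup normalised by $\rho(\Omega)$. For $p\in S$ let $t_p\in T_p(A)$, and let $O_p$ be a neighbourhood of $1$ in $U(\Qb_p)$. Then there is $y\in U(\Qb)\cap\Qb[A]$ such that:
\begin{enumerate}
\item $r'=ry$ is an $S$-admissible resolvent;
\item its homomorphism $\rho'$ has image $A\rho(\Omega)$;
\item $\iota_p(y)\in t_pO_pA$ for all $p\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat one element $a\neq1$ of $A$ at a time. So suppose first that $t_q=\lambda_a(c_q^2)$ for the primes $q\in S$ with $q\equiv1\bmod n$.

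Let $F$ be the field cut out by $\rho$ and $\kappa$, with Galois group $\Gamma$. Let $S'$ consist of $S$ and the primes ramified for $\rho$, and put $t_p=1$ for $p\in S'\setminus S$. Each $q$ as above splits completely in $F$. Put $d_w=c_q$ at the place $w$ of $F$ induced by $\iota_q$, and $d_w=1$ at all other places above $S'$. Choose $b$ by Lemma \ref{kummer}. For $\tau\in\Gamma$ choose $\beta_\tau$ with $\beta_\tau^n=\tau b$, and put
\[
a_\tau=\rho(\tau)\,a^{1/\kappa(\tau)}\rho(\tau)^{-1}\in A,\qquad
y=\prod_{\tau\in\Gamma}\lambda_{a_\tau}(\beta_\tau).
\]
The factors commute. For $\sigma\in\Omega$ we have $\sigma\beta_\tau=\zeta^{k(\sigma,\tau)}\beta_{\sigma\tau}$ for suitable integers $k(\sigma,\tau)$. By (\ref{lam}),
\[
\rho(\sigma)\sigma(y)\rho(\sigma)^{-1}=\prod_\tau\lambda_{a_{\sigma\tau}}(\sigma\beta_\tau)=y\prod_\tau a_{\sigma\tau}^{k(\sigma,\tau)}.
\]
Thus $r'=ry$ is a resolvent, and
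\begin{equation}\label{rho}
\rho'(\sigma)=y^{-1}\rho(\sigma)\sigma(y)=\Bigl(\prod_\tau a_{\sigma\tau}^{k(\sigma,\tau)}\Bigr)\rho(\sigma).
\end{equation}
We examine three kinds of primes.

\emph{Primes $p\in S'$.} Let $\iota=\iota_p$ if $p\in S$, and let $\iota$ be any embedding into $\Qb_p$ otherwise. Let $D$ be its decomposition group. Up to $n$-th roots of unity, the $\iota(\beta_\tau)$ are close to $1$, except that $\iota_q(\beta_1)$ is close to $c_q^2$. So $\iota(y)=y_0a'$, with $a'\in A$ and with $y_0$ as close to $t_p$ as we wish. Now either $t_p=1$ or $\rho(D)=1$. Hence, for $\sigma\in D$, the element
\[
a'\rho'(\sigma)a'^{-1}=y_0^{-1}\rho(\sigma)\sigma(y_0)
\]
of $G$ is close to $\rho(\sigma)$, and therefore equal to it. Thus $\rho'|_D$ is conjugate to $\rho|_D$ by an element of $A$. If $p\notin S$, then $y$ is integral above $p$, and so $r'$ is good at $p$.

\emph{The primes below $\p$ and $\p'$.} These are $\equiv1\bmod n$. Take a place of $\Qb$ above $\p$, with valuation $v$ and decomposition group $D$. The coefficients of $r$ lie in $F$ and have valuation $>-1/2$, so they are integral at $v$. We have $v(\beta_1)=1/n$, and the other $\beta_\tau$ are units. The coefficients of $y$, and hence those of $r'$, therefore have valuation at least $-(n-1)/2n$. So $r'$ is good at this prime. The group $D$ fixes $F$ and, by Lemma \ref{kummer}(2), every $\beta_\tau$ with $\tau\ne1$. On $D$ the ratio $\sigma\beta_1/\beta_1$ runs through all $n$-th roots of unity. By (\ref{rho}) we get $\rho'(D)=\langle a\rangle$. The same applies to $\p'$.

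\emph{All other primes.} Here $y$ is integral and the field $F(\beta_\tau:\tau\in\Gamma)$ is unramified. So $r'$ is good and $\rho'$ is unramified.

We have shown that $r'$ is $S$-admissible. Its image lies in $A\rho(\Omega)$, and so again normalises $A$. For general $t_p$ we repeat the construction for each $a\ne1$ in $A$, and take the product of the elements $y$. They commute, so (3) holds if the approximations are close enough. The decomposition group $\langle a\rangle$ created at one step is only conjugated by elements of $A$ at later steps, and so is unchanged. Hence the final image contains $A$, and (2) follows from (\ref{rho}).
\end{proof}

\section{Generation of the special unitary group}

In this section $G$ is of type I or II, and we fix a sequence of abelian subgroups $A_1,\dots,A_s$. For type I it is $A_1=H$, $A_2=A$. For type II it is a list of all the abelian normal subgroups. In both cases $G=A_1\cdots A_s$, and $A_i$ is normal for $i\geq2$. We call an element \emph{pure} if it lies in some $A_i$. Powers of pure elements are pure. For type II every $g$ is pure, because $g$ and the centre generate an abelian normal subgroup. Our aim is to prove:

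\begin{thm}\label{gen}
The images of the cocharacters $\mu_g$, for $g$ pure, generate $SU$ as an algebraic group.
\end{thm}

We may work over $\C$, with $\zeta=e^{2\pi i/n}$. Let $L\subset U_\C$ be the connected subgroup generated by the images of the $\lambda_g$ with $g$ pure. By (\ref{lam}) it contains $G$. In view of (\ref{fact}), it suffices to show that $L$ maps onto $\prod_\chi PGL(V_\chi)$.

\subsection{Exponents}
Put $E=\frac1n\Z/\Z$. For $x\in E$ let $\langle x\rangle$ be its representative in $(-\frac12,\frac12)$. We write eigenvalues of elements of $G$ as $e^{2\pi ix}$ and call $x\in E$ the \emph{exponent}. Linear characters are likewise written additively, with values in $E$. The Lie algebra of $\lambda_g$ is spanned by $\ell_g=\sum_j(j/n)e_j(g)$. This element acts by $\langle x\rangle$ on an eigenvector of $g$ with exponent $x$, and $\exp(2\pi i\ell_g)=g$. Put
\[
f_z(x)=\langle x+z\rangle-\langle x\rangle\qquad(x,z\in E).
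\]

\begin{lem}\label{saw}
Let $z\in E$ be non-zero, and let $X\subset E$ be a coset of a non-zero subgroup. Then $\langle kz\rangle\ge\frac13$ for some $k$ prime to $n$. For any such $k$ the function $f_{kz}$ is not constant on $kX$.
\end{lem}

\begin{proof}
If $z$ has order $d$, choose $k$ with $\langle kz\rangle=(d-1)/2d$. Now suppose that $\langle z'\rangle\geq\frac13$. Then $f_{z'}$ equals $\langle z'\rangle-1$ on the arc $(\frac12-\langle z'\rangle,\frac12)$ of $\R/\Z$, and equals $\langle z'\rangle$ on the complementary arc. Both arcs have length at least $\frac13$, and their endpoints are not in $E$. So both meet every coset of a subgroup of order at least $3$.
\end{proof}

We shall use the following remark several times. If a matrix permutes the coordinate lines in cycles of a common length $d>1$, then its spectrum is stable under the $d$-th roots of unity.

\subsection{A single character}
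Let $\pi:G\to GL(V)$ be irreducible, with $\dim V>1$. We can write $\pi(G)=BC$, where $B$ is abelian and normal, $C$ is abelian, and all elements of $B\cup C$ are images of pure elements. For type I take $B=\pi(A)$ and $C=\pi(H)$. For type II the commutator pairing on $\pi(G)$ modulo its centre is non-degenerate and alternating, so this quotient is the product of two isotropic subgroups, and we take their preimages.

By Clifford theory $C$ permutes the weight spaces of $B$ transitively. If $C_0$ is the stabiliser of one of them, then $BC_0$ acts irreducibly on it. Since $B$ acts there by scalars and $C_0$ is abelian, the weight spaces are lines. Moreover $C_0$ acts on $V$ by scalars, and $C/C_0$ permutes the lines simply transitively.

\begin{prop}\label{one}
The image $L_\pi$ of $L$ in $GL(V)$ contains $SL(V)$.
\end{prop}

\begin{proof}
The group $L_\pi$ is connected and irreducible. So it is reductive and its centre consists of scalars. The cocharacters attached to the elements of $B$ generate a torus which contains $B$. Its centraliser $T$ in $L_\pi$ is diagonal with respect to the weight lines of $B$. Thus $T$ is a maximal torus, and it has distinct weights on these lines.

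The subgroup $C\subset L_\pi$ normalises $T$ and is transitive on the weights. So $V$ is minuscule. Write $V=V_1\otimes\dots\otimes V_t$, where the $V_i$ are minuscule representations of the simple factors of $L_\pi$. The image $C_i$ of $C$ in the $i$-th Weyl group is abelian and transitive on the weights of $V_i$. It is therefore simply transitive, and $|C_i|=\dim V_i$.

As $\dim V_i$ is odd, the list of minuscule representations \cite[VIII, \S7.3]{Bo} shows that $V_i$ is an exterior power $\wedge^k\C^m$ for $SL_m$, or has dimension $27$ for $E_6$. In the first case $C_i\subset S_m$ is transitive on $k$-subsets, hence on points. So $\binom mk=|C_i|=m$, and the factor acts as $SL(V_i)$. The second case cannot occur. Indeed a Sylow $3$-subgroup of $W(E_6)$ is $\Z/3\wr\Z/3$. Its only abelian subgroup of order $27$ is the base group, which lies in a subgroup $W(A_2)^3$ and has three orbits of nine weights.

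It remains to exclude $t\geq2$. Put $V'=V_2\otimes\dots\otimes V_t$. The map $C\to\prod C_i$ is onto, since $C$ is transitive on the weights of $V$. Choose $c\in C$ with non-trivial images in $C_1$ and $C_2$, and write $c=c_1\otimes c'$ on $V_1\otimes V'$. Then $c'$ has eigenvectors $v_1'$, $v_2'$ with different eigenvalues, and the spectrum of $c_1$ is stable under a non-trivial group of roots of unity. So there are a coset $X\subset E$ of a non-zero subgroup, an element $z\neq0$, and eigenvectors $v_x$ of $c_1$ for $x\in X$, such that $c$ has exponent $x$ on $v_x\otimes v_1'$ and exponent $x+z$ on $v_x\otimes v'_2$.

For every $k$ the operator $\ell_{c^k}$ lies in the Lie algebra of $L_\pi$, and so has the form $\xi\otimes1+1\otimes\xi'$. If a pure tensor is an eigenvector of such an operator, then its factors are eigenvectors of $\xi$ and $\xi'$. Hence $f_{kz}(kx)$ is the difference of the eigenvalues of $\xi'$ on $v_2'$ and on $v_1'$, and does not depend on $x$. This contradicts Lemma \ref{saw}.
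\end{proof}

\subsection{Independence of the characters}

\begin{proof}[Proof of Theorem \ref{gen}]
Suppose that $L$ does not map onto $\prod PGL(V_\chi)$. By Proposition \ref{one} and Goursat's lemma, the image of its Lie algebra in some product of two factors is the graph of an isomorphism. Let $\pi$ and $\pi'$ be the two representations. After replacing $\pi'$ by its dual if necessary, we may assume that they act on the same space $V$, and that $\pi'(\ell_g)-\pi(\ell_g)$ is scalar for every pure $g$. Exponentiating, we see that $\pi'$ is the twist of $\pi$ by a linear character $\omega$. We have $\omega\ne0$, because $\pi'\not\simeq\pi$. Moreover:
\begin{equation}\label{star}
\text{for $g$ pure, $f_{\omega(g)}$ is constant on the exponents of $\pi(g)$.}
\end{equation}

Call $g$ \emph{balanced} if the exponents of $\pi(g)$ contain a coset of a non-zero subgroup. Applying (\ref{star}) to the powers of $g$ and using Lemma \ref{saw}, we see that $\omega(g)=0$ if $g$ is pure and balanced. Now a group is never the union of two proper subgroups. So $\omega$ vanishes on any subgroup $M$ of pure elements such that $\pi(M)$ is not scalar and every element of $M$ with non-scalar image is balanced.

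If the derived group $G'$ acts on $V$ by scalars, then every element with non-scalar image is balanced, since its image is conjugate to a non-trivial scalar multiple of itself. For type II we take $M=G$ and obtain the contradiction $\omega=0$.

Let $G$ be of type I. An element of $H$ with non-scalar image permutes the weight lines of $A$ in cycles of a common length $>1$, and so is balanced. Hence $\omega$ vanishes on $H$, and is non-zero on $A$. We shall show that $G'\subset A$ acts by scalars. Taking $M=A$ then gives a contradiction.

Choose $a_1\in A$ such that $z=\omega(a_1)$ satisfies $\langle z\rangle\ge\frac13$. Let $\psi$ be a weight of $A$ on $V$, and let $m$ be the order of $\psi|_{G'}$. The weights are conjugate and $\pi(G)$ is not abelian, so $m\geq3$. By (\ref{star}) the set
\[
P=\{a\in a_1G'\mid f_z(\psi(a))=\langle z\rangle-1\}
\]
does not depend on $\psi$. It is the preimage under $\psi$ of a run of $l$ consecutive points among the $m$ equally spaced points of $\psi(a_1G')$. By the proof of Lemma \ref{saw} we have $1\le l\le m-1$, and $2\le l\le m-2$ if $m\geq7$.

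The stabiliser $K_0$ of $P$ under translation by $G'$ is therefore $\ker(\psi|_{G'})$, for every weight $\psi$. So $K_0$ is normal in $G$, and $G$ acts on the cyclic group $G'/K_0$ of order $m$. If $m\le5$, the automorphism group of $G'/K_0$ is a $2$-group. If $m\geq7$, the elements $h\in G'$ with $|hP\setminus P|=|K_0|$ are exactly those with $\psi(h)=\pm1/m$. All the weights then agree on $G'$ up to sign, and $G$ acts through $\{\pm1\}$. In both cases the action is trivial, because $|G|$ is odd. So all the weights agree on $G'$, as required.
\end{proof}

\section{Approximation by products of cocharacters}

In this section $\bG$ is a simply connected semisimple $\Q$-group with $\bG(\R)$ compact. The space $X=\bG(\Q)\backslash\bG(\A)$ is compact, and we denote its base point by $x_0$. For a connected semisimple $\Q$-subgroup $\bH$, let $\bH^+\subset\bH(\A)$ be the image of the $\A$-points of its simply connected cover. This is a closed subgroup.

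\begin{thm}\label{dense}
Let $\mathcal Q$ be an infinite set of primes. For each $q\in\mathcal Q$, let $\mu_{q,1},\dots,\mu_{q,m}$ be cocharacters of $\bG$ over $\Q_q$ whose images generate $\bG_{\Q_q}$ as an algebraic group, and put
\[
P_q=\{\mu_{q,1}(c_1)\cdots\mu_{q,m}(c_m)\mid c_j\in\Q_q^\times\}.
\]
Then there is a finite set $\Sigma\subset\mathcal Q$ such that $x_0\prod_{q\in\Sigma}P_q$ is dense in $X$.
\end{thm}

\subsection{Unipotent flows}
We use two known theorems, which we state in our setting.

\begin{thm}[{\cite[Theorem 1]{To}}]\label{tom}
Let $\Gamma$ be an $\{\infty,q\}$-arithmetic subgroup of $\bG(\Q)$, and let $W\subset\bG(\Q_q)$ be a one-parameter unipotent subgroup. The closure of $\Gamma W$ in $\bG(\R)\times\bG(\Q_q)$ is $\Gamma P'$, where $P'\supset W$ has finite index in $\mathbf P(\R)\times\mathbf P(\Q_q)$ for some $\Q$-subgroup $\mathbf P$ of $\bG$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{GO}}]\label{go}
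Let $\bH\neq1$ be a connected semisimple $\Q$-subgroup and let $(g_i)$ be a sequence in $\bG(\A)$. After passing to a subsequence, there are a connected semisimple $\Q$-subgroup $\bM$ and elements $\delta_i\in\bG(\Q)$, $h_i\in\bH^+$, $g_\infty\in\bG(\A)$ such that
\[
\delta_i\bH\delta_i^{-1}\subset\bM,\qquad\delta_ih_ig_i\to g_\infty,\qquad
x_0\bM^+g_\infty\subset\overline{\textstyle\bigcup_ix_0\bH^+g_i}.
\]
\end{thm}

This is the cited theorem, applied to a weak limit of the invariant measures on the translated orbits and then projected to the finite ad\`eles. Its hypotheses hold because $\bG$ is anisotropic and $\bH$ is quasi-split at almost all primes. In \cite{GO} the limit measure is identified at one compact open level at a time, with $\bM$ and the $\delta_i$ fixed. The first two relations above show that the coset $\bM^+g_\infty$ does not depend on the level, and this gives the third.

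\begin{cor}\label{unip}
If $W\subset\bG(\Q_q)$ is a non-trivial one-parameter unipotent subgroup, then the closure of $x_0W$ contains $x_0\bL^+$ for some connected semisimple $\Q$-subgroup $\bL\neq1$.
\end{cor}

\begin{proof}
Let $\bL$ be the smallest $\Q$-subgroup containing $W$. It is connected, and it is reductive because $\bL(\R)$ is compact. By minimality it is semisimple, and each of its $\Q$-simple factors is isotropic over $\Q_q$. Let $\widetilde\bL$ be its simply connected cover, and let $\mathbf J$ be the product of the isotropic $\Q_q$-simple factors of $\widetilde\bL$. The group $\mathbf J(\Q_q)$ is generated by one-parameter unipotent subgroups \cite[Theorem 7.6]{PR}, and so has no proper subgroup of finite index.

Apply Theorem \ref{tom} to each congruence subgroup $\Gamma$ of level prime to $q$. In each case $\mathbf P\supset\bL$, so $P'$ contains the image of $\mathbf J(\Q_q)$. Letting the level shrink, we see that the closure of $x_0W$ contains the orbit of $x_0$ under $\mathbf J(\Q_q)$. By strong approximation \cite[Theorem 7.12]{PR}, the set $\widetilde\bL(\Q)\mathbf J(\Q_q)$ is dense in $\widetilde\bL(\A)$. The result follows.
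\end{proof}

\subsection{Proof of Theorem \ref{dense}}
For a finite set $\Sigma\subset\mathcal Q$, let $Y_\Sigma$ be the closure of $x_0\prod_{q\in\Sigma}P_q$. Then
\begin{equation}\label{step}
Y_\Sigma P_q\subset Y_{\Sigma\cup\{q\}}\quad\text{for }q\in\mathcal Q\setminus\Sigma.
\end{equation}
Consider the connected semisimple $\Q$-subgroups $\bH$ such that $x_0\bH^+g\subset Y_\Sigma$ for some $g\in\bG(\A)$ and some $\Sigma$. The trivial subgroup is one of them. Choose such an $\bH$ of maximal dimension $d$, together with $g$ and $\Sigma$. We have to show that $\bH=\bG$. Fix $q\in\mathcal Q\setminus\Sigma$ and write $\mu_j=\mu_{q,j}$.

\medskip\noindent
\textbf{Step 1.} \emph{$\bH$ is normal in $\bG$.} We may assume that $d>0$. Let $w_\bH$ be a rational generator of $\wedge^d\mathrm{Lie}\,\bH$, and put $w=\Ad(g_q^{-1})w_\bH$. Let $a=\mu_j(q)$ or $a=\mu_j(q)^{-1}$. By (\ref{step}), all the orbits $x_0\bH^+ga^i$ lie in $Y_{\Sigma\cup\{q\}}$. Apply Theorem \ref{go} with $g_i=ga^i$. The maximality of $d$ forces $\delta_i\bH\delta_i^{-1}=\bM$.

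Hence $\Ad(\delta_i)w_\bH=c_iw_\bM$ with $c_i\in\Q^\times$. The Killing form of $\bG$ is definite and invariant, so $c_i^2$ is independent of $i$. As $\bH$ fixes $w_\bH$, we have
\[
\Ad(a^{-i})w=c_i\,\Ad\bigl((\delta_ih_iga^i)_q^{-1}\bigr)w_\bM,
\]
and the right-hand side is bounded along our subsequence. This holds for both choices of $a$, so $w$ has weight zero for $\mu_j$. The $\mu_j$ generate $\bG$, and therefore $\bG$ fixes $w$. Thus $\mathrm{Lie}\,\bH$ is an ideal.

\medskip\noindent
\textbf{Step 2.} \emph{$\bH=\bG$.} Suppose not. Then $\bG=\bH\times\bG'$ with $\bG'\neq1$, and accordingly $X=X_\bH\times X'$. We have $x_0\bH^+g=X_\bH\times\{x'\}$ for some $x'\in X'$. Let $\mu'_j$ and $P'_q$ be the projections of $\mu_j$ and $P_q$ to $\bG'$. By (\ref{step}), the set $Y_{\Sigma\cup\{q\}}$ contains $X_\bH\times Y'$, where $Y'$ is the closure of $x'P_q'$.

The $\mu'_j$ generate a non-commutative group. So there are $j<k$ such that $\mu'_k$ does not fix $\xi=d\mu'_j(1)$. For one of the two elements $a=\mu'_k(q)^{\pm1}$ we can then write
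\[
\xi=\sum_{l\le l_0}\xi_l,\qquad\Ad(a^{-1})\xi_l=q^{-l}\xi_l,\qquad l_0>0,\quad\xi_{l_0}\ne0.
\]
The element $\xi_{l_0}$ is nilpotent. Fix $s\in\Q_q$. For large $i$ the element $\exp(sq^{il_0}\xi)$ is a value of $\mu'_j$. Since $j<k$, the set $Y'$ contains
\[
x'\exp(sq^{il_0}\xi)\,a^i=x'a^i\exp(\eta_i),\qquad\eta_i=\Ad(a^{-i})(sq^{il_0}\xi).
\]
Here $\eta_i\to s\xi_{l_0}$. In a faithful representation of degree $D$ we therefore have $\eta_i^D\to0$. So the exponential series converge uniformly for large $i$, and $\exp(\eta_i)\to\exp(s\xi_{l_0})$.

Pass to a subsequence, independent of $s$, along which $x'a^i$ converges to a point $x_0'g'$, where $x_0'$ is the base point of $X'$ and $g'\in\bG'(\A)$. Then $Y'$ contains
\[
x'_0g'\exp(\Q_q\xi_{l_0})=x'_0Wg',\qquad W=g'_q\exp(\Q_q\xi_{l_0})g_q'^{-1}.
\]
By Corollary \ref{unip} it contains $x_0'\bL^+g'$ for some connected semisimple $\Q$-subgroup $\bL\neq1$ of $\bG'$. The subgroup $\bH\times\bL$ now contradicts the maximality of $d$. \qed

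\section{Proof of Theorems}

\subsection{Construction of the fields}

\begin{prop}\label{real}
Let $G$ be of type {\rm I} or {\rm II}, let $u\in SU(\A)$, and let $S_0$ be a finite set of primes. Then there are a finite set $S$, containing $S_0$ and the primes dividing $n$, and an $S$-admissible resolvent with $\rho$ surjective, such that the associated $G$-extension $N$ is tame and $\cA_N\simeq\Lambda(u)$.
\end{prop}

\begin{proof}
Let $h$ be the order of the finite abelian group $Z(\A)/Z(\Q)(Z(\A)\cap K)$. Let $A_1,\dots,A_s$ be as in Section 4. List the cocharacters $\mu_a^{2h}$ for $a\in A_1$, then those for $a\in A_2$, and so on. By Theorem \ref{gen} they generate $SU$. We may therefore apply Theorem \ref{dense} to the set of primes $q\equiv1\bmod n$. It gives a finite set $\Sigma$ and elements $c_{q,i,a}\in\Q_q^\times$ such that
\[
\prod_{q\in\Sigma}\ \prod_{i=1}^s\ \prod_{a\in A_i}\mu_a(c_{q,i,a}^{2h})\in SU(\Q)\,u\,K.
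\]
For $q\in\Sigma$ put
\[
t_q^{(i)}=\prod_{a\in A_i}\lambda_a(c_{q,i,a}^{2hn})\in T_q(A_i),
\]
and put $t_p^{(i)}=1$ for $p\notin\Sigma$. By (\ref{fact}), the ad\`ele $t=t^{(1)}\cdots t^{(s)}$ differs from the product above by an $h$-th power in $Z(\A)$. Hence $t\in U(\Q)uK$, and $\Lambda(t)\simeq\Lambda(u)$.

Let $S$ consist of $S_0$, of $\Sigma$ and of the primes dividing $n$. We claim that for each $i$ there is an $S$-admissible resolvent $r$ with $\rho(\Omega)=A_1\cdots A_i$ and
\[
\iota_p(r)=t_p^{(1)}\cdots t_p^{(i)}\,o_p\,g_p\qquad(p\in S),
\]
where $g_p\in G$ and $o_p$ is as close to $1$ as we wish. For $i=1$ apply Proposition \ref{twist} to the resolvent $1$. To pass from $i-1$ to $i\geq2$, apply it to $r$, the normal subgroup $A_i$ and the elements $g_p^{-1}t_p^{(i)}g_p\in T_p(A_i)$. The new resolvent has image
\[
t_p^{(1)}\cdots t_p^{(i-1)}\,o_p\,t_p^{(i)}\,g_p\,o_p'\,a_p
\]
under $\iota_p$, with $o'_p$ close to $1$ and $a_p\in A_i$. The element $t_p^{(i)}$ was fixed in advance, so this has the required form if $o_p$ and $o'_p$ are close enough to $1$. This proves the claim.

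For $i=s$ the homomorphism $\rho$ is surjective. Each $o_p$ lies in $U(\Q_p)$, because $\iota_p(r)$ does, and we may assume that $o_p\in U(\Z_p)$. Thus $\iota_p(r)\in t_pU(\Z_p)$ for $p\in S$. By Lemma \ref{class}, $N$ is tame and $\cA_N\simeq\Lambda(t)$.
\end{proof}

\subsection{Proofs of the main theorems}
We shall need the following theorem of Neukirch; see \cite{N} and \cite[Theorem 9.5.5]{NSW}.

\begin{thm}\label{neu}
Let $\overline N/\Q$ be Galois with group $G/J$, where $J$ is solvable and of order prime to the number of roots of unity in $\overline N$. Suppose that the embedding problem defined by $G\to G/J$ is solvable locally at every place. Then it has a surjective solution which induces any given local solutions at finitely many places.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{ET}, and (2)$\Rightarrow$(3) is Proposition \ref{stable}. Proposition \ref{real} gives (3)$\Rightarrow$(1), with all primes of $S_0$ split completely in $N$. Given finitely many such fields, we obtain a new one by putting a ramified prime of each of them into $S_0$.
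\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Propositions \ref{stable} and \ref{real} to $\overline G$, taking $n=|G|$. We obtain a finite set $S$, as large as we wish, and an $S$-admissible resolvent whose field $\overline N$ satisfies $\cA_{\overline N}\simeq\Lambda$. Let $\rho:\Omega\to\overline G$ be its homomorphism.

The embedding problem for $G\to\overline G$ is solvable at the real place, where $\rho$ is trivial, and at the unramified primes, where we lift the Frobenius. At a ramified prime $p$, the group $\rho(\Omega_p)$ is generated by the image of some $g\in G$, and $p\equiv1\bmod n$. The maximal abelian quotient of $\Omega_p$ of exponent $n$ is then $(\Z/n)^2$, which is free over $\Z/n$. So $\rho|_{\Omega_p}$ lifts to $\langle g\rangle$.

The group $J$ is solvable by the Feit--Thompson theorem, and the only roots of unity in $\overline N$ are $\pm1$. By Theorem \ref{neu} there is a $G$-extension $N$ with $N^J=\overline N$ in which all primes of $S$ split completely. It is tame, because $S$ contains the primes dividing $|G|$. Enlarging $S$ gives infinitely many such fields.
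\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{EM}, and (2)$\Rightarrow$(3) is clear. It remains to prove the last assertion. Let $G$ be non-abelian, and let $\overline G=G/J$ be a non-abelian quotient of least order.

We first check that $\overline G$ is of type I or II. Its derived group $A$ lies in every non-trivial normal subgroup. So $A$ is a minimal normal subgroup, and it is abelian because $\overline G$ is solvable. If $\overline G$ is nilpotent, then $A$ is central and $\overline G$ is of type II. Otherwise $A$ is not contained in the Frattini subgroup, and $\overline G=AH$ for some maximal subgroup $H$. The subgroup $A\cap H$ is normal in $\overline G$, hence trivial. So $H\simeq\overline G/A$ is abelian, and $\overline G$ is of type I.

By Proposition \ref{nonorm} and Theorem \ref{main2} there is a stably standard $\overline G$-lattice with no vector of norm one. By Theorem \ref{main3} it is isometric to $\cA_{N^J}$ for infinitely many tame $G$-extensions $N$.

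Suppose that, for such an $N$, there is $x\in\cA_N$ with $\Tr_{N/\Q}(x^2)=1$. Let $I$ be the stabiliser of $x$ in $G$. By (\ref{val}) we have $x\in\cA_{N^I}$, and so $|I|$ divides $\Tr_{N/\Q}(x^2)$. Thus $I=1$. No conjugate of $x$ equals $-x$, because $|G|$ is odd. In a positive definite integral lattice, two vectors of norm one are orthogonal unless they agree up to sign. So the conjugates of $x$ are orthonormal. The element $y=\sum_{g\in J}g(x)$ lies in $\cA_{N^J}$ by (\ref{val}), and
\[
\Tr_{N^J/\Q}(y^2)=\Tr_{N/\Q}(xy)=1.
\]
This contradicts the choice of $N$.
\end{proof}

\end{document}
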